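\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Scattering by Poissonian thermostats]{A Short Proof of Asymptotic
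Scattering by Poissonian Thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an infinite harmonic chain, one particle of which is kicked by a
thermostat at Poisson times. Komorowski and Olla showed that in the kinetic
limit its Wigner distribution is transported freely away from the thermostat,
where phonons are transmitted, reflected, absorbed, created and scattered to
other frequencies. We give a short, self-contained proof of their theorem. A
uniform covariance bound reduces the problem to the scattering of a single wave
packet, and the balance of energy then determines the intensity of the emitted
phonons. The argument gives convergence at each fixed time, under weaker
hypotheses on the initial data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the transport of energy in an infinite chain of harmonic
oscillators that touches a thermostat at a single site. When space and time are
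rescaled by the same factor, the energy is carried by phonons, which move with
the group velocity of their wavenumber. The problem is to find out what happens
to them at the thermostat.

The thermostat has temperature $T$, strength $\ga>0$ and a further parameter
$\mu\ge1/2$. At the times of a Poisson process of intensity $\ga\mu$ it
multiplies the momentum of particle $0$ by $1-1/\mu$ and adds an independent
Gaussian variable. This is a flip of the momentum if $\mu=1/2$ and a complete
renewal if $\mu=1$. The Langevin thermostat is the limit $\mu\to\infty$.

The Langevin case was settled by Komorowski, Olla, Ryzhik and Spohn \cite{kors}:
an incident phonon is transmitted, reflected or absorbed, and new phonons are
created at a rate proportional to $T$. An outline of their calculation appears
in the survey \cite{KO20}. For finite $\mu$, Komorowski and Olla \cite{KO} proved
that, in addition, part of the incident energy is spread over all frequencies.
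They expand the solution in Poisson chaos and compute the Laplace transform of
the Wigner function term by term, through multiple oscillatory integrals. For
the terms of order zero they invoke Lemmas 5.1 and 5.2 of \cite{kors}, whose
proofs fill most of that article. We know of no other proof of their theorem.

The proof given here needs neither the expansion nor those lemmas. It has three
steps. First, the hypothesis on the initial Wigner function implies that the
covariance of the wave function is a bounded operator on $L^2$, uniformly in the
scaling parameter. A duality identity extends this bound to later times and to
the force exerted by the thermostat (Section \ref{sec3}). From then on, any error
that is small in $L^2$ can be discarded. Second, we follow the amplitude of one
wave packet, which, unlike the Wigner function, is linear in the solution. By
linearity and the bound, the response of the thermostat has to be computed only
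for exponential profiles, for which it is explicit (Section \ref{sec4}). This
yields the limit up to one unknown function of time, an effective temperature.
Third, the balance of energy gives a linear algebraic equation for that function
(Section \ref{sec5}).

Several ingredients come from earlier work. The closed equation for the momentum
of particle $0$ and its solution by the Laplace transform are from \cite{kors}.
That velocity flips act on second moments like Langevin baths with
self-consistent temperatures was observed in \cite{DVL}, see also \cite{BKLL}.
The corresponding renewal equation for the kinetic temperature is studied in
\cite{L}. Recovering a Wigner measure from squared wave packet amplitudes is a
standard device (the Husimi transform), see \cite{LP,GMMP}. The identities
between the scattering coefficients are due to \cite{kors,KO}. We reprove them in
Section \ref{sec6}, essentially by the contour argument of \cite[Section 6]{KO}.
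Only textbook results are used without proof.

\section{Preliminaries and formulation of the main result}

\subsection{Notation}

We identify the unit torus $\bbT$ with $[-1/2,1/2]$ and write $|k-k'|$ for the
distance on it. A star denotes complex conjugation, $\|\cdot\|$ is always an
$L^2$ norm, and $[[0,a]]$ is the closed interval with endpoints $0$ and $a$. For
a sequence $(\psi_y)_{y\in\bbZ}$ and a function $G$ on $\bbR\times\bbT$ (or on
$\bbR$) put
\[
\hat\psi(k):=\sum_y\psi_ye^{-2\pi iyk},\quad
\hat G(\eta,k):=\int_\bbR e^{-2\pi i\eta x}G(x,k)\,dx,\quad
\check G(\eta,k):=\hat G(-\eta,k).
\]
The Laplace transform is $\tilde f(z):=\int_0^\infty e^{-zs}f(s)\,ds$, for $z$ in
$\bbC_+:=\{\Re z>0\}$.

The space $\cA$ of test functions is the completion of the Schwartz class on
$\bbR\times\bbT$ in the norm
\[
\|G\|_\cA:=\int_\bbR\sup_k|\hat G(\eta,k)|\,d\eta ,
\]
which dominates $\sup|G|$. The class
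$\cD:=\{G:\hat G\in C_c^\infty(\bbR\times\bbT)\}$ is dense both in $\cA$ and in
$L^2(\bbR\times\bbT)$.

\subsection{The chain and the Poisson thermostat}

\subsubsection{The dispersion relation}
The coupling constants $(\alpha_y)_{y\in\bbZ}$ are real, even and exponentially
decaying, and $\hat\alpha(k)>0$ for $k\neq0$. The dispersion relation
$\om:=\sqrt{\hat\alpha}$ is assumed to be unimodal, that is, increasing on
$[0,1/2]$. Since $\hat\alpha$ is real analytic, $\om$ is Lipschitz on $\bbT$ and
smooth away from $0$, and the set
\[
\Omega_*:=\{0,1/2\}\cup\{k\ne 0:\om'(k)=0\}
\]
is finite. The group velocity is the odd function $v(k):=\om'(k)/(2\pi)$.

\subsubsection{The wave function}
Fix $\ga>0$, $T\ge0$, $\mu\ge1/2$ and let $\rho:=\sqrt{2\mu-1}/\mu$. Let
$(\tau_j)$ be the points of a Poisson process of intensity $\ga\mu$ and
$(\zeta_j)$ be i.i.d.\ ${\mathcal N}(0,T)$ variables. The two sequences and the
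initial state are mutually independent. The positions and momenta obey
$\dot\fq_y=\fp_y$, $\dot\fp_y=-\sum_{y'}\alpha_{y-y'}\fq_{y'}$, except that at
time $\tau_j$ the momentum $\fp_0$ receives the kick
$\rho\zeta_j-\fp_0(\tau_j-)/\mu$. In terms of the total impulse
\[
F(t):=\sum_{\tau_j\le t}\Big(\rho\zeta_j-\frac1\mu\fp_0(\tau_j-)\Big),
\]
the wave function $\hat\psi:=\om\hat\fq+i\hat\fp$, which takes values in
$L^2(\bbT)$, satisfies
\begin{equation}\label{sde}
d\hat\psi(t,k)=-i\om(k)\hat\psi(t,k)\,dt+i\,dF(t),\qquad
\fp_0(t)=\Im\int_\bbT\hat\psi(t,k)\,dk.
\end{equation}

\subsubsection{The Wigner distribution and the initial conditions}
The law of $\hat\psi(0)$ depends on a parameter $\eps\in(0,1)$, and $\bbE$ is the
average over both the initial state and the thermostat. The Wigner distribution
$W_\eps(t)$ is defined by
\begin{align*}
\widehat W_\eps(t,\eta,k)&:=\frac\eps2\,\bbE\Big[
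\hat\psi^*\Big(\frac t\eps,k-\frac{\eps\eta}2\Big)
\hat\psi\Big(\frac t\eps,k+\frac{\eps\eta}2\Big)\Big],\\
\langle G,W_\eps(t)\rangle&:=\int_{\bbR\times\bbT}
\widehat W_\eps(t,\eta,k)\hat G^*(\eta,k)\,d\eta\,dk .
\end{align*}
We assume the following.
\begin{itemize}
\item[(H1)] $\sup_\eps\eps\,\bbE\|\hat\psi(0)\|^2<\infty$.
\item[(H2)] $W_\eps(0)$ converges $\star$-weakly in $\cA'$, as $\eps\to0$, to a
non-negative function $W_0\in L^1(\bbR\times\bbT)$.
\item[(H3)] $|\widehat W_\eps(0,\eta,k)|\le\varphi(|\eta|)$ for all $\eps$, $k$
and $|\eta|\le1/(2\eps)$, where $\varphi:[0,\infty)\to[0,\infty)$ is
non-increasing and integrable.
\end{itemize}

\begin{remark}
The hypotheses of \cite{KO} imply these. There $W_0$ is also continuous,
$\varphi(\eta)=C(1+\eta^2)^{-3/2-\kappa}$, and
$\bbE[\hat\psi(0,k)\hat\psi(0,\ell)]$ is required to vanish. The bound in (H3) is
written there for $|\eta|\le1/\eps$. However,
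$\widehat W_\eps(0,\eta+1/\eps,k+1/2)=\widehat W_\eps(0,\eta,k)$, so our range
already covers every pair of wavenumbers, while the larger one, taken literally,
would force $W_0=0$. Conditions (H1)--(H3) hold, for instance, for independent
centered $\psi_y(0)$ with variances $2T_0(\eps y)$, where $T_0\ge0$ is a Schwartz
function.
\end{remark}

\subsection{The scattering coefficients}

Let
\[
J(t):=\int_\bbT\cos(\om(k)t)\,dk,\qquad
\tilde g(z):=\frac1{1+\ga\tilde J(z)},\quad z\in\bbC_+.
\]
We have $\tilde J(z)=\frac12\sum_\pm\int_\bbT(z\pm i\om(k))^{-1}dk$, so that
$\Re\tilde J>0$ and $|\tilde g|\le1$. For $k\notin\Omega_*$ define
\begin{gather*}
\nu(k):=\lim_{\bbC_+\ni z\to-i\om(k)}\tilde g(z),\qquad
\wp(k):=\frac{\ga\nu(k)}{2|v(k)|},\qquad
\fg(k):=\frac{\ga|\nu(k)|^2}{|v(k)|},\\
p_+(k):=|1-\wp(k)|^2,\qquad p_-(k):=|\wp(k)|^2 .
\end{gather*}
These functions are even. The function called $\nu$ in \cite{KO} is the complex
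conjugate of ours, which does not affect $\fg$, $p_\pm$ or $|\nu|$. Using the
boundary values of $\tilde J\tilde g$ on the imaginary axis, put
\begin{gather*}
\Gamma:=\frac\ga{2\pi}\int_\bbR|(\tilde J\tilde g)(i\beta)|^2d\beta,\\
p_{\rm abs}:=\frac{1-1/(2\mu)}{1-\Gamma/\mu},\qquad
p_{\rm sc}(\ell):=\frac{|\nu(\ell)|^2}{2\mu(1-\Gamma/\mu)}.
\end{gather*}

\begin{lemma}\label{lm-coef}
For $k\notin\Omega_*$ the limit $\nu(k)$ exists and is not zero, and
\begin{equation}\label{sum}
p_+(k)+p_-(k)+\fg(k)=1 .
\end{equation}
The constant $\Gamma$ is well defined and
\begin{equation}\label{Gamma}
2\Gamma+\int_\bbT|\nu(k)|^2dk=1 .
\end{equation}
In particular $|\wp|\le1$ and $\Gamma<1/2\le\mu$.
\end{lemma}

The lemma is proved in Section \ref{sec6}, independently of the rest of the
paper.

\subsection{The main result}

When $t$ and $k$ are given we abbreviate $v=v(k)$ and $I=[[0,v(k)t]]$.

\begin{thm}\label{main}
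Assume {\rm(H1)--(H3)} and let
\begin{equation}\label{Theta}
\Theta(s):=p_{\rm abs}T+\int_\bbT W_0(-v(\ell)s,\ell)\,p_{\rm sc}(\ell)\,d\ell,
\end{equation}
\begin{equation}\label{W}
\begin{split}
W(t,x,k):={}&\big[1_{I^c}(x)+p_+(k)1_I(x)\big]W_0(x-vt,k)\\
&+1_I(x)\big[p_-(k)W_0(vt-x,-k)+\fg(k)\,\Theta(t-x/v)\big].
\end{split}
\end{equation}
Then for every $t\ge0$ and $G\in\cA$
\begin{equation}\label{conv}
\lim_{\eps\to0}\langle G,W_\eps(t)\rangle
=\int_{\bbR\times\bbT}G^*(x,k)W(t,x,k)\,dx\,dk .
\end{equation}
Moreover, for every $\tau>0$ and $G\in L^1([0,\tau];\cA)$
\begin{equation}\label{conv-int}
\lim_{\eps\to0}\int_0^\tau\langle G(t),W_\eps(t)\rangle\,dt
=\int_0^\tau dt\int_{\bbR\times\bbT}G^*(t,x,k)W(t,x,k)\,dx\,dk .
\end{equation}
\end{thm}

The proof is completed in Section \ref{sec-end}. Since
\[
\Theta\Big(t-\frac x{v(k)}\Big)=p_{\rm abs}T+\int_\bbT
W_0\Big(\frac{v(\ell)}{v(k)}\big(x-v(k)t\big),\ell\Big)p_{\rm sc}(\ell)\,d\ell ,
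\]
statement \eqref{conv-int} is the main theorem of \cite{KO}.

Formula \eqref{W} says that a phonon reaching the origin is transmitted with
probability $p_+$ and reflected with probability $p_-$, while the origin radiates
like a Langevin thermostat at temperature $\Theta(s)$. By \eqref{Gamma},
$p_{\rm abs}+\int_\bbT p_{\rm sc}=1$. Thus $\Theta(s)$ is a weighted mean of $T$,
which accounts for the creation of phonons, and of the energy densities arriving
at time $s$, which account for the scattering between frequencies.

\section{Second moments of the solution of \texorpdfstring{\eqref{sde}}{the
wave equation}}\label{sec3}

\subsection{The energy and the effective temperature}

Given the past, the kick at time $\tau_j$ has mean $-\fp_0/\mu$ and second moment
$\rho^2T+\fp_0^2/\mu^2$, where $\fp_0=\fp_0(\tau_j-)$. It alters only $\psi_0$,
and it changes $|\psi_0|^2$ on average by
\begin{equation}\label{kick}
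(1-1/\mu)^2\fp_0^2+\rho^2T-\fp_0^2=\rho^2(T-\fp_0^2).
\end{equation}
The norm of $\hat\psi$ is constant between kicks, so
$\bbE\|\hat\psi(t)\|^2\le\bbE\|\hat\psi(0)\|^2+\ga\mu\rho^2Tt$. By (H1) and the
Cauchy--Schwarz inequality, for $t\le\tau$ and all $\eps,\eta$,
\begin{equation}\label{energy}
\int_\bbT|\widehat W_\eps(t,\eta,k)|\,dk
\le\frac\eps2\bbE\|\hat\psi(t/\eps)\|^2\le C_\tau,
\qquad\text{hence}\quad\|W_\eps(t)\|_{\cA'}\le C_\tau .
\end{equation}

Define
\begin{equation}\label{M}
M(t):=F(t)+\ga\int_0^t\fp_0(s)\,ds,\qquad
\vartheta(t):=\Big(1-\frac1{2\mu}\Big)T+\frac1{2\mu}\bbE\,\fp_0^2(t).
\end{equation}
We call $\vartheta$ the effective temperature. For each $\eps$ it is locally
bounded. Kicks occur at rate $\ga\mu$, so $M$ is a square integrable martingale
whose variance grows at rate
$\ga\mu(\rho^2T+\bbE\fp_0^2/\mu^2)=2\ga\vartheta$. Therefore
\begin{equation}\label{iso}
\bbE\Big|Y+\int_0^tw\,dM\Big|^2=\bbE|Y|^2+2\ga\int_0^t|w|^2\vartheta\,ds
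\end{equation}
for any deterministic $w\in L^2(0,t)$ and any square integrable function $Y$ of
the initial state.

\subsection{The uniform covariance bound}

Let $K:=\max\{T,4\int_0^\infty\varphi\}$.

\begin{lemma}\label{lm-bound}
For all $\eps$, $t\ge0$, $f\in L^2(\bbT)$ and $w\in L^2(0,t)$ we have
$\vartheta(t)\le K$ and
\[
\bbE\Big|\int_\bbT f(k)\hat\psi(t,k)\,dk\Big|^2\le2K\|f\|^2,\qquad
\bbE\Big|\int_0^tw\,dF\Big|^2\le2\ga K\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Regard $L^2(\bbT)$ as a real Hilbert space with the product
$(f,h):=\Re\int_\bbT f^*h\,dk$. Then $\fp_0=(i,\hat\psi)$, where $i$ is the
constant function. Hypothesis (H3) states that
\begin{equation}\label{kernel}
\big|\bbE[\hat\psi(0,k)\hat\psi^*(0,k')]\big|
\le\frac2\eps\,\varphi\Big(\frac{|k-k'|}\eps\Big).
\end{equation}
The integral of the right side in either variable is at most $K$. The Schur test
thus gives $\bbE(f,\hat\psi(0))^2\le K\|f\|^2$.

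Given $f(t)\in L^2(\bbT)$ and a real $w\in L^2(0,t)$, solve backwards on $[0,t]$
the linear equation, with bounded generator,
\[
\dot f=-i\om f+i\ga u,\qquad u(s):=(f(s),i)+w(s).
\]
Multiplication by $i\om$ is skew-symmetric, so by \eqref{sde} and \eqref{M}
\[
d(f,\hat\psi)=\ga u\fp_0\,ds+(u-w)\,dF=u\,dM-w\,dF,\qquad
\frac d{ds}\|f\|^2=2\ga u(u-w).
\]
Integrating, we obtain
\begin{gather}
(f(t),\hat\psi(t))+\int_0^tw\,dF=(f(0),\hat\psi(0))+\int_0^tu\,dM,\notag\\
\|f(0)\|^2+2\ga\int_0^tu^2ds=\|f(t)\|^2+2\ga\int_0^tuw\,ds. \label{diss}
\end{gather}
These identities, \eqref{iso} and the bound at time $0$ yield
\begin{equation}\label{dual}
\bbE\Big[(f(t),\hat\psi(t))+\int_0^tw\,dF\Big]^2
\le K\|f(t)\|^2+2\ga\int_0^t\big[Kuw+u^2(\vartheta-K)\big]ds .
\end{equation}

First take $w=0$ and $f(t)=i$. Then $\|f(s)\|$ is non-decreasing, so $|u|\le1$.
Since $T\le K$ and $\mu\ge1/2$, \eqref{dual} gives
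\[
\vartheta(t)-K\le\frac1{2\mu}\big(\bbE\fp_0^2(t)-K\big)
\le\frac\ga\mu\int_0^t(\vartheta-K)_+\,ds ,
\]
and $\vartheta\le K$ by Gronwall's inequality. Next, $w=0$ and an arbitrary
$f(t)=h$ give $\bbE(h,\hat\psi(t))^2\le K\|h\|^2$. Finally take $f(t)=0$. Then
$\|u\|\le\|w\|$ by \eqref{diss}, and \eqref{dual} gives
$\bbE(\int_0^tw\,dF)^2\le2\ga K\|w\|^2$. The complex versions follow by adding
the estimates for the real and imaginary parts.
\end{proof}

By the lemma and \eqref{iso}, the integrals $\int_0^\infty w\,dF$ and
$\int_0^\infty w\,dM$ are defined for all $w\in L^2(0,\infty)$, and both have
second moment at most $2\ga K\|w\|^2$.

\section{The scattering of a wave packet}\label{sec4}

For $a\in L^2(\bbR)$ and $k\in\bbT$ define the amplitude of the packet with
profile $a$ and wavenumber $k$ by
\[
X_\eps(t,a,k):=\sqrt\eps\int_{|\xi|\le1/(2\eps)}
\check a(\xi)\,\hat\psi(t/\eps,k+\eps\xi)\,d\xi,\qquad
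X_\eps(a,k):=X_\eps(0,a,k).
\]
If $\check a$ is smooth and compactly supported and $\eps$ is small, this equals
$\sqrt\eps\sum_ya(\eps y)e^{-2\pi iky}\psi_y(t/\eps)$. For $b\in L^2(0,\infty)$
let
\[
F_\eps(b,k):=\sqrt\eps\int_0^\infty b(\eps s)e^{i\om(k)s}\,dF(s),
\]
and define $M_\eps(b,k)$ in the same way from $M$. By Lemma \ref{lm-bound},
\begin{equation}\label{bounds}
\begin{gathered}
\bbE|X_\eps(t,a,k)|^2\le2K\|a\|^2,\\
\bbE|F_\eps(b,k)|^2\le2\ga K\|b\|^2,\qquad
\bbE|M_\eps(b,k)|^2\le2\ga K\|b\|^2 .
\end{gathered}
\end{equation}
We write $Y_\eps\simeq Y_\eps'$ if $\bbE|Y_\eps-Y'_\eps|^2\to0$ as $\eps\to0$.

\subsection{Wave packets and the Wigner distribution}

\begin{lemma}\label{lm-packet}
For $A\in\cD$ and $t\ge0$,
\begin{equation}\label{husimi}
\frac12\int_\bbT\bbE|X_\eps(t,A(\cdot,k),k)|^2dk
=\langle|A|^2,W_\eps(t)\rangle+O(\eps).
\end{equation}
For $A,B\in L^2(\bbR\times\bbT)$,
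\begin{equation}\label{initial}
\begin{split}
\lim_{\eps\to0}\frac12\int_\bbT&
\bbE\big|X_\eps(A(\cdot,k),k)+X_\eps(B(\cdot,k),-k)\big|^2dk\\
&=\int_{\bbR\times\bbT}\big[|A(x,k)|^2W_0(x,k)+|B(x,k)|^2W_0(x,-k)\big]dx\,dk .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For small $\eps$ the left side of \eqref{husimi} equals
\[
\int_{\bbR^2\times\bbT}\check A(\xi,k)\check A^*(\xi',k)\,
\widehat W_\eps\Big(t,\xi-\xi',k+\frac{\eps(\xi+\xi')}2\Big)d\xi\,d\xi'dk .
\]
Move the shift in $k$ onto the factors $\check A$ and then drop it. This costs
$O(\eps)$, by \eqref{energy} and because $\check A\in C_c^\infty$. What remains
is $\langle|A|^2,W_\eps(t)\rangle$, since
$\int\check A(\xi'+\eta,k)\check A^*(\xi',k)\,d\xi'$ is the complex conjugate of
the Fourier transform of $|A|^2$ at $(\eta,k)$.

From \eqref{husimi} at $t=0$, (H2) and \eqref{bounds} we get
$\int|A|^2W_0\le K\|A\|^2$ for $A\in\cD$. By density and Fatou's lemma this holds
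for all $A\in L^2$, so $W_0\le K$ a.e. Both sides of \eqref{initial}, before the
limit is taken, are therefore quadratic forms in $(A,B)$ that are bounded on
$L^2$ uniformly in $\eps$, and we may assume $A,B\in\cD$. The two square terms
converge to the right side by \eqref{husimi} and (H2). By \eqref{kernel} the
cross term is at most
\[
2\int_{\bbR^2\times\bbT}|\check A(\xi,k)\check B(\xi',k)|\,
\varphi\Big(\frac{|2k+\eps(\xi-\xi')|}\eps\Big)d\xi\,d\xi'dk .
\]
This tends to $0$ by dominated convergence, as $2k\neq0$ in $\bbT$ for
$k\ne0,1/2$.
\end{proof}

\subsection{The force exerted by the thermostat}

Extend $b\in L^2(0,\infty)$ by zero to $\bbR$ and, for $k\notin\Omega_*$, put
\[
b_k(x):=\frac1{|v(k)|}\,b\Big(-\frac x{v(k)}\Big).
\]
This profile, moving with velocity $v(k)$, produces at the origin the signal
$b(s)/|v(k)|$.

\begin{lemma}\label{lm-force}
For $k\notin\Omega_*$ and $b\in L^2(0,\infty)$,
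\begin{equation}\label{force}
F_\eps(b,k)\simeq\nu(k)\Big\{M_\eps(b,k)
+\frac{i\ga}2\big[X_\eps(b_k,k)+X_\eps(b_{-k},-k)\big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bounds}, each term is a linear function of $b$ that is bounded in mean
square, uniformly in $\eps$. The functions $e^{-\la s}$, $\la>0$, span a dense
subspace of $L^2(0,\infty)$, so it suffices to treat $b(s)=e^{-\la s}$. In that
case
\[
\check b_k(\xi)=\frac1{\la+i\om'(k)\xi},\qquad
F_\eps(b,k)=\sqrt\eps\,\tilde F(z),\qquad M_\eps(b,k)=\sqrt\eps\,\tilde M(z),
\]
where $z:=\eps\la-i\om(k)$, $\tilde F(z):=\int_0^\infty e^{-zs}dF(s)$, and
similarly for $\tilde M$. These integrals converge absolutely a.s., because
$\bbE\fp_0^2$ is bounded.

Duhamel's formula for \eqref{sde} reads
\begin{equation}\label{duhamel}
\hat\psi(t,\ell)=e^{-i\om(\ell)t}\hat\psi(0,\ell)
+i\int_0^te^{-i\om(\ell)(t-s)}dF(s).
\end{equation}
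Hence $\fp_0(t)=P(t)+\int_0^tJ(t-s)\,dF(s)$, with
$P(t):=\Im\int_\bbT e^{-i\om(\ell)t}\hat\psi(0,\ell)\,d\ell$. Thus
$\tilde\fp_0=\tilde P+\tilde J\tilde F$, while
$\tilde F=\tilde M-\ga\tilde\fp_0$ by \eqref{M}. It follows that
\[
\tilde F(z)=\tilde g(z)\big[\tilde M(z)-\ga\tilde P(z)\big].
\]
Since $\tilde g(z)\to\nu(k)$, it remains to show that
$2i\sqrt\eps\,\tilde P(z)\simeq X_\eps(b_k,k)+X_\eps(b_{-k},-k)$. We have
\[
2i\sqrt\eps\,\tilde P(z)
=\int_\bbT\frac{\sqrt\eps\,\hat\psi(0,\ell)\,d\ell}{\eps\la+i(\om(\ell)-\om(k))}
-\int_\bbT\frac{\sqrt\eps\,\hat\psi^*(0,\ell)\,d\ell}
{\eps\la-i(\om(\ell)+\om(k))}.
\]
By Lemma \ref{lm-bound}, the second integral has second moment at most
$2K\eps/\om(k)^2$. Split the first one into the integrals over $[0,1/2]$ and
$[-1/2,0]$, and let $H$ be the half containing $k$. The substitution
$\ell=k+\eps\xi$ shows that the integral over $H$ equals $X_\eps(a_\eps,k)$,
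where
\[
\check a_\eps(\xi):=\frac{1_H(k+\eps\xi)}
{\la+i\eps^{-1}[\om(k+\eps\xi)-\om(k)]}.
\]
As $\om$ is strictly monotone on $H$ and $\om'(k)\neq0$, there is $c>0$ with
$|\om(\ell)-\om(k)|\ge c|\ell-k|$ on $H$. So
$|\check a_\eps(\xi)|^2\le(\la^2+c^2\xi^2)^{-1}$, and
$\check a_\eps\to\check b_k$ pointwise, hence in $L^2(\bbR)$. By \eqref{bounds},
$X_\eps(a_\eps,k)\simeq X_\eps(b_k,k)$. The same argument with $-k$ in place of
$k$ handles the other half.
\end{proof}

\subsection{Transmitted, reflected and emitted waves}

\begin{prop}\label{prop-scat}
Let $\check a\in C_c^\infty(\bbR)$, $t\ge0$ and $k\notin\Omega_*$. Then
\begin{equation}\label{scat}
e^{i\om(k)t/\eps}X_\eps(t,a,k)\simeq
X_\eps(a^+,k)+X_\eps(a^-,-k)+i\nu(k)M_\eps(b,k),
\end{equation}
where
\begin{gather*}
a^+(x):=\big[(1-\wp(k)1_I)a\big](x+vt),\qquad
a^-(x):=-\wp(k)(1_Ia)(vt-x),\\
b(s):=1_{[0,t]}(s)\,a(v(t-s)).
\end{gather*}
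\end{prop}

\begin{proof}
For $0\le r\le t$ define $a_{\eps,r}$ by
\[
\check a_{\eps,r}(\xi):=\check a(\xi)
\exp\big\{-ir\eps^{-1}[\om(k+\eps\xi)-\om(k)]\big\}.
\]
For small $\eps$, formula \eqref{duhamel} gives the exact identity
\[
e^{i\om(k)t/\eps}X_\eps(t,a,k)=X_\eps(a_{\eps,t},k)+iF_\eps(b^\eps,k),\qquad
b^\eps(s):=1_{[0,t]}(s)\,a_{\eps,t-s}(0).
\]
As $\eps\to0$, $\check a_{\eps,r}(\xi)\to\check a(\xi)e^{-2\pi ivr\xi}$ uniformly
in $(r,\xi)$. Therefore $a_{\eps,t}\to a(\cdot+vt)$ and $b^\eps\to b$ in $L^2$.
By \eqref{bounds},
\[
e^{i\om(k)t/\eps}X_\eps(t,a,k)\simeq X_\eps(a(\cdot+vt),k)+iF_\eps(b,k).
\]
Now insert \eqref{force} and note that $b_{\pm k}(x)=|v|^{-1}(1_Ia)(vt\pm x)$.
\end{proof}

\section{The limit of the Wigner distribution}\label{sec5}

The functions $\vartheta_\eps(s):=\vartheta(s/\eps)$ take values in $[0,K]$. In
Sections \ref{sec5.1} and \ref{sec5.2} we let $\eps\to0$ along a sequence on
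which they converge $\star$-weakly in $L^\infty(0,\infty)$, and we call the limit
$\theta$. Let $W^\theta$ be the right side of \eqref{W} with $\theta$ in place of
$\Theta$. Note that $\|W^\theta(t)\|_{L^1}\le2\|W_0\|_{L^1}+\ga Kt$.

We also fix a real $\chi\in\cD$ that does not depend on $k$ and has $\chi(0)=1$,
and we put $\chi_R(x):=\chi(x/R)$.

\subsection{The limit for a given effective temperature}\label{sec5.1}

\begin{prop}\label{prop-limit}
For all $t\ge0$ and $G\in\cA$ we have
$\langle G,W_\eps(t)\rangle\to\int G^*W^\theta(t)\,dx\,dk$.
\end{prop}

\begin{proof}
If $G\in\cD$, then $G\chi_R\to G$ in $\cA$ as $R\to\infty$, and
$G\chi_R=\frac14\sum_{n=0}^3i^n|G+i^n\chi_R|^2$. So the functions $|A|^2$,
$A\in\cD$, span a dense subspace of $\cA$. By \eqref{energy} it suffices to take
$G=|A|^2$.

Apply Proposition \ref{prop-scat} to $a=A(\cdot,k)$ for each $k\notin\Omega_*$,
and denote the resulting profiles $a^\pm$ by $A^\pm(\cdot,k)$. Since $|\wp|\le1$
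and $|\nu|\le1$, the functions $A^\pm$ belong to $L^2(\bbR\times\bbT)$, and by
\eqref{bounds} all terms of \eqref{scat} have second moments bounded uniformly in
$(\eps,k)$. We may therefore take second moments in \eqref{scat} and integrate
over $k$. By \eqref{husimi}, \eqref{iso} and \eqref{initial},
\begin{align*}
\langle|A|^2,W_\eps(t)\rangle
={}&\int_{\bbR\times\bbT}
\big[|A^+(x,k)|^2W_0(x,k)+|A^-(x,k)|^2W_0(x,-k)\big]dx\,dk\\
&+\ga\int_0^t\vartheta_\eps(s)\int_\bbT|\nu(k)|^2|A(v(t-s),k)|^2dk\,ds+o(1).
\end{align*}
In the limit $\vartheta_\eps$ is replaced by $\theta$. Take $x+vt$, $vt-x$ and
$v(t-s)$, respectively, as the new space variable in the three terms. Their sum
becomes $\int|A|^2W^\theta(t)\,dx\,dk$.
\end{proof}

\subsection{Identification of the effective temperature}\label{sec5.2}

\begin{prop}\label{prop-theta}
We have $\theta=\Theta$ a.e.
\end{prop}

\begin{proof}
We compute the gain of energy up to time $t$ in two ways. Let
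\[
Q(s):=\int_\bbT\hat\psi^*\Big(s,k-\frac{\eps\eta}2\Big)
\hat\psi\Big(s,k+\frac{\eps\eta}2\Big)dk
=\sum_ye^{-2\pi i\eps\eta y}|\psi_y(s)|^2 .
\]
The first expression shows that
$|\dot Q|\le{\rm Lip}(\om)\,\eps|\eta|\,\|\hat\psi\|^2$ between kicks. The second
one and \eqref{kick} show that the kicks change $\bbE Q$ at the rate
\[
\ga\mu\rho^2(T-\bbE\fp_0^2)=2\ga(2\mu-1)(T-\vartheta).
\]
Together with \eqref{energy} this gives, uniformly in $\eps$,
\[
\int_\bbT\big[\widehat W_\eps(t,\eta,k)-\widehat W_\eps(0,\eta,k)\big]dk
=\ga(2\mu-1)\int_0^t(T-\vartheta_\eps)\,ds+O(|\eta|).
\]
Integrate against $\hat\chi_R^*(\eta)$, whose integral is $1$. The error becomes
$O(1/R)$. Letting $\eps\to0$, with the help of Proposition \ref{prop-limit}, and
then $R\to\infty$, we find
\begin{equation}\label{gain1}
\int_{\bbR\times\bbT}\big[W^\theta(t)-W_0\big]dx\,dk
=\ga(2\mu-1)\int_0^t(T-\theta)\,ds .
\end{equation}

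On the other hand we can integrate \eqref{W} directly. Substitute $x=v(t-s)$ on
$I$, and change $k$ to $-k$ in the reflected term. By \eqref{sum}, the left side
of \eqref{gain1} equals
\begin{multline*}
\int_0^t\!\int_\bbT|v|\big[(p_++p_--1)W_0(-vs,k)+\fg\,\theta(s)\big]dk\,ds\\
=\ga\int_0^t\!\int_\bbT|\nu(k)|^2\big[\theta(s)-W_0(-vs,k)\big]dk\,ds .
\end{multline*}
Since $t$ is arbitrary, for a.e.\ $s$
\[
\Big(2\mu-1+\int_\bbT|\nu|^2dk\Big)\theta(s)
=(2\mu-1)T+\int_\bbT|\nu(k)|^2W_0(-v(k)s,k)\,dk .
\]
By \eqref{Gamma}, the factor on the left equals $2\mu(1-\Gamma/\mu)>0$. Dividing
by it we obtain \eqref{Theta}.
\end{proof}

\subsection{The end of the proof of Theorem \ref{main}}\label{sec-end}

Every sequence $\eps\to0$ has a subsequence on which $\vartheta_\eps$ converges
$\star$-weakly. Along it \eqref{conv} holds, by Propositions \ref{prop-limit} and
\ref{prop-theta}. The limit does not depend on the subsequence, so \eqref{conv}
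is proved. By \eqref{energy},
$|\langle G(t),W_\eps(t)\rangle|\le C_\tau\|G(t)\|_\cA$ for $t\le\tau$, and
\eqref{conv-int} follows by dominated convergence. \qed

\begin{remark}
For the Langevin thermostat, $M$ is $\sqrt{2\ga T}$ times a standard Brownian
motion, so \eqref{iso} holds with $\vartheta\equiv T$, and \eqref{energy} follows
from It\^o's formula. Lemma \ref{lm-bound}, Section \ref{sec4} and Proposition
\ref{prop-limit} carry over and give \eqref{W} with $\Theta\equiv T$. This is the
main theorem of \cite{kors}.
\end{remark}

\section{Proof of Lemma \ref{lm-coef}}\label{sec6}

We use the Sokhotski--Plemelj theorem in the following form, see
\cite[Chapter 2]{Mu}. If a finite measure $m$ on $\bbR$ has a $C^1$ density near
$\beta_0$, then $\int(z+i\beta)^{-1}m(d\beta)$ has a finite limit as
$z\to-i\beta_0$ in $\bbC_+$, and the real part of the limit is $\pi$ times the
density at $\beta_0$.

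The function $\tilde J$ is such an integral, with $m$ the average of the images
of $dk$ under $\om$ and $-\om$. Off the finite set $\pm\om(\Omega_*)$ this measure
has a smooth density, which equals $1/|\om'(k)|$ at $\om(k)$. Hence $\tilde J$
and $\tilde g$ have finite boundary values at all but finitely many points of the
imaginary axis. In particular, for $k\notin\Omega_*$ the limit $\nu(k)$ exists,
is not zero, and
\[
\Re\frac1{\nu(k)}=1+\frac\ga{2|v(k)|}.
\]
Multiplying by $\ga|\nu|^2/|v|$ gives $2\Re\wp=\fg+2|\wp|^2$, which is
\eqref{sum}.

Let $h:=\tilde J\tilde g=(1-\tilde g)/\ga$. This function is bounded on $\bbC_+$
and $h(z)=1/z+O(|z|^{-2})$ as $|z|\to\infty$. So $|h(z)|\le C/(1+|z|)$, and
$\Gamma$ is finite. By Cauchy's theorem the integral of $h(z)-1/z$ over the line
$\Re z=\delta>0$ vanishes, whence $\int_\bbR\Re h(\delta+i\beta)\,d\beta=\pi$. Now
\[
\Re h=\ga|h|^2+|\tilde g|^2\Re\tilde J,\qquad
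\Re\tilde J(\delta+i\beta)
=\frac12\sum_\pm\int_\bbT\frac{\delta\,dk}{\delta^2+(\beta\pm\om(k))^2},
\]
and $|\tilde g(\delta+i\beta)|$ is even in $\beta$. Substituting
$\beta=\delta r-\om(k)$ we get
\[
\pi=\ga\int_\bbR|h(\delta+i\beta)|^2d\beta
+\int_\bbT\int_\bbR\frac{|\tilde g(\delta+i\delta r-i\om(k))|^2}{1+r^2}\,dr\,dk .
\]
As $\delta\to0$ the right side tends to $2\pi\Gamma+\pi\int_\bbT|\nu|^2dk$, by
dominated convergence. This proves \eqref{Gamma}. \qed

\end{document}
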